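\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\val}{val}
\newcommand{\rest}{\upharpoonright}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Trellises and Suslin forests of maximal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

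\begin{abstract}
By a theorem of Solovay, a $\kappa$-Suslin algebra has at most $2^\kappa$ elements, and so a Suslin forest of height $\kappa$ has width at most $2^\kappa$. We prove two theorems in which this bound is attained. First, under $\square_\kappa$, every $\omega$-coherent $\kappa$-Suslin tree gives rise to an $\omega$-coherent Suslin $(\kappa,\kappa^+)$-forest. Hence in $\LL$ such a forest exists for every regular uncountable $\kappa$ that is not weakly compact, which answers two questions of Notaro. Second, if $\omega_2$ is not Mahlo in $\LL$, then $\diamondsuit$ yields a coherent Suslin forest of width $2^{\aleph_1}$, however large $2^{\aleph_1}$ is. The analogous statement holds at higher successors of regular cardinals. We also show that having a coherent Suslin tree but no Suslin $(\omega_1,\omega_2)$-forest is equiconsistent with a Mahlo cardinal.
\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 03E35, 03E45, 06E10}
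\keywords{Suslin forest, Suslin algebra, coherent tree, square, diamond, Silver machine}
\maketitle

\section{Introduction}

Forests are two-cardinal analogues of trees, whose levels are indexed by small sets instead of ordinals. They go back to Jech \cite{Jec73}, who called them messes. All our forests are binary.

\begin{definition}
Let $\kappa$ be a regular uncountable cardinal and $A$ a set. A \emph{$(\kappa,A)$-forest} is a set $F$ of functions into $2$ whose domains are exactly the members of $[A]^{<\kappa}$, and whose \emph{levels} $F_x=\{f\in F:\dom(f)=x\}$ satisfy $F_x=\{f\rest x:f\in F_y\}$ whenever $x\subseteq y\in[A]^{<\kappa}$. We call $|A|$ the \emph{width} of $F$.
\end{definition}

\begin{definition}\label{def:suslin}
A $(\kappa,\lambda)$-forest $F$ is \emph{Suslin} if:
\begin{enumerate}
\item all its levels have size less than $\kappa$,
\item there are no $X\in[\lambda]^\kappa$ and $h:X\to2$ with $h\rest x\in F$ for all $x\in[X]^{<\kappa}$,
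\item $(F,\supseteq)$ is $\kappa$-cc.
\end{enumerate}
\end{definition}

The Boolean completion of such a forest is a \emph{$\kappa$-Suslin algebra}: it is complete, atomless, $\kappa$-cc and ${<}\kappa$-distributive. Solovay proved that these algebras have cardinality at most $2^\kappa$ \cite[Theorem 30.20]{Jec03}, and it follows that $\lambda\le 2^\kappa$ (see \cite[\S3]{Esk15}). The basic problem of the subject is the converse.

\begin{question*}
When is there a Suslin $(\kappa,2^\kappa)$-forest?
\end{question*}

Jech \cite{Jec73} added Suslin $(\omega_1,\lambda)$-forests by forcing, and asked whether a Suslin $(\omega_1,\omega_2)$-forest exists in $\LL$. He reports that Laver, in unpublished work, built one from $\diamondsuit$ and Silver's principle $W$. Eskew \cite{Esk15} gave further forcing constructions. For $\kappa$ the successor of a regular cardinal, he also derived a Suslin $(\kappa,\lambda)$-forest from a principle $W^*_\kappa(\lambda)$, which includes the existence of a $\kappa$-Kurepa tree with $\lambda$ branches. Notaro \cite{Not26} recently obtained $W^*_\kappa(\kappa^+)$ from a diamond and a morass, and so settled the problem in $\LL$ at successors of regular cardinals. On the side of algebras, Scharfenberger-Fabian \cite{Sch11} had constructed a homogeneous Suslin algebra of size $\aleph_2$ from $\diamondsuit^+$.

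These results leave two cases open. One is that of inaccessible cardinals and successors of singular cardinals in $\LL$. The other is that of widths above $\kappa^+$, which as far as we know have been reached only by forcing or from a Kurepa tree with that many branches. We treat both, using neither morasses nor Kurepa trees.

A set of functions is \emph{$\theta$-coherent} if any two of its members differ at fewer than $\theta$ points of their common domain. An \emph{$\omega$-coherent $\kappa$-Suslin tree} is an $\omega$-coherent, downward closed $\kappa$-Suslin subtree of ${}^{<\kappa}\kappa$.

\begin{thmA}
Let $\kappa$ be regular and uncountable, and assume $\square_\kappa$. There is an $\omega$-coherent Suslin $(\kappa,\kappa^+)$-forest if and only if there is an $\omega$-coherent $\kappa$-Suslin tree.
\end{thmA}

Combined with the trees of Brodsky and Rinot \cite{BR17}, this answers Questions~1 and~2 of \cite{Not26} and solves the problem in $\LL$ at every cardinal.

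\begin{corB}
Assume $\mathsf{V=L}$. For a regular uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\kappa$ is not weakly compact,
\item there is a Suslin $(\kappa,\kappa^+)$-forest,
\item there is an $\omega$-coherent Suslin $(\kappa,\kappa^+)$-forest closed under finite modifications.
\end{enumerate}
When these hold, there is a homogeneous $\kappa$-Suslin algebra of density $\kappa^+$.
\end{corB}

Our main result places no restriction on $2^\kappa$.

\begin{thmC}
Let $\theta$ be an infinite cardinal with $\theta^{<\theta}=\theta$, and let $\kappa=\theta^+$. Suppose that $\diamondsuit(E^\kappa_\theta)$ holds and that $\kappa^+$ is not Mahlo in $\LL$. Then there is a $\theta$-coherent Suslin $(\kappa,2^\kappa)$-forest closed under ${<}\theta$-modifications.
\end{thmC}

Under these hypotheses, then, a Suslin $(\kappa,\lambda)$-forest with $\lambda>\kappa$ exists exactly when $\lambda\le2^\kappa$. The special case $\mathsf{V=L}$ is \cite[Corollary B]{Not26}. At $\omega_1$ we obtain the following.

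\begin{corD}
If $\omega_2$ is not Mahlo in $\LL$, then $\diamondsuit$ implies that there is a homogeneous Suslin algebra whose density and cardinality are both $2^{\aleph_1}$.
\end{corD}

Finally, the square cannot be dropped from Theorem~A, and we compute the exact cost of a counterexample.

\begin{thmE}
The following are equiconsistent over $\mathsf{ZFC}$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item there is a Mahlo cardinal,
\item there is an $\omega$-coherent $\omega_1$-Suslin tree but no Suslin $(\omega_1,\omega_2)$-forest.
\end{enumerate}
\end{thmE}

Several of our ingredients come from earlier work. Composing a function with coherent injections is the device behind Todorcevic's proof that a Cohen real adds a Suslin tree \cite{Tod87}, which Eskew adapted to forests. Using square to prepare for limit stages goes back to Jensen's iteration of Suslin algebras \cite{DJ74}. General methods for building objects of size $\kappa^+$ from $\diamondsuit(\kappa)$, with or without a square, appear in \cite{HLS93,LR19}. The recursive amalgamation of coherent functions follows Koszmider \cite{Kos93} and Eskew. Zakrzewski \cite{Zak81} used $\diamondsuit$ to build $2^{\aleph_1}$ Suslin trees with Suslin finite products. The condensation argument in Lemma~\ref{lem:charts} is modelled on Silver's machine proof of square \cite[Ch.~IX]{Dev84}. The new points are the correction of the pulled-back trees in Section~\ref{sec:square}, and a structure that we call a \emph{trellis}. A trellis lets a single diamond sequence on $\kappa$ guide a recursion of arbitrary length.

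Section~\ref{sec:prel} collects preliminaries, and Section~\ref{sec:square} proves Theorem~A and Corollary~B. Trellises are defined and constructed in Section~\ref{sec:trellis}. In Section~\ref{sec:main} we prove a version of Theorem~C stated in terms of trellises. Theorem~E is proved in Section~\ref{sec:mahlo}, and Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We follow \cite{Jec03}. For a set of ordinals $C$, $\acc(C)$ is the set of limit points of $C$ below $\sup C$. A subset of an ordinal $\alpha$ is \emph{bounded in $\alpha$} if it is contained in some $\beta<\alpha$. We write $f\sim_\theta g$, and say that $f$ and $g$ \emph{cohere}, if they differ at fewer than $\theta$ points of their common domain. The subscript is omitted when $\theta$ is clear. Two-valued functions are added modulo $2$. We write $f*g$ for $f\cup(g\rest(\dom(g)\setminus\dom(f)))$. For a $(\kappa,A)$-forest $F$ and $B\subseteq A$, let $F\rest B=\{f\in F:\dom(f)\subseteq B\}$.

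\subsection{Uniform forests}
Let $\theta<\kappa$ be infinite regular cardinals. A forest is \emph{$\theta$-uniform} if it is $\theta$-coherent and is closed under ${<}\theta$-modifications, that is, under changing fewer than $\theta$ values of a function.

Suppose that $G$ is a $\theta$-coherent set of two-valued functions whose domains form a cofinal subset of $[A]^{<\kappa}$. Then $G$ is contained in a unique $\theta$-uniform $(\kappa,A)$-forest, which we say it \emph{generates}. This forest consists of all $f:x\to2$ with $x\in[A]^{<\kappa}$ that cohere with every member of $G$. It is enough that $f$ cohere with one member of $G$ whose domain contains $x$.

\begin{lemma}\label{lem:uniform}
Let $F$ be a $\theta$-uniform $(\kappa,A)$-forest.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If fewer than $\theta$ members of $F$ pairwise agree on their common domains, then their union is in $F$. In particular, two members of $F$ are compatible exactly when they agree on their common domain.
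\item Every maximal antichain of $F\rest B$ is a maximal antichain of $F$.
\item If $A=\lambda>\kappa$ is a cardinal and $F$ is $\kappa$-cc, then $F$ is Suslin, and its Boolean completion is a homogeneous $\kappa$-Suslin algebra of density at least $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The union coheres with every member of $F$, because $\theta$ is regular.

(2): By (1), if $f\rest B$ is compatible with $a\in F\rest B$, then so is $f$.

(3): Levels are antichains, so they have size less than $\kappa$. Suppose that $X=\{\xi_i:i<\kappa\}$, listed without repetitions, and $h$ violate Definition~\ref{def:suslin}(2). Then the functions $h\rest\{\xi_j:j<i\}\cup\{(\xi_i,1+h(\xi_i))\}$ form an antichain of size $\kappa$. So $F$ is Suslin.

By (1), $F$ is separative and atomless. Let $\mathbb B$ be its completion. Fewer than $\kappa$ maximal antichains of $F$ are all refined by a single level, so $\mathbb B$ is ${<}\kappa$-distributive. The domains of the members of a dense subset of $F$ cover $\lambda$, so the density of $\mathbb B$ is at least $\lambda$.

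Let $b\in\mathbb B$ be nonzero. By the $\kappa$-cc, $b$ is the join of a nonempty subset of some level $F_x$. Choose $y\in[\lambda]^{<\kappa}$ with $y\supseteq x$ and $|y\setminus x|=|y|\ge\theta$. Then each of $b$ and $1$ is the join of exactly $|y|^{<\theta}$ members of $F_y$. The cones below any two $f,g\in F_y$ are isomorphic, by adding $f+g$ on $y$. Hence $\mathbb B\rest b\cong\mathbb B$.
\end{proof}

\subsection{Square}
A \emph{$\square_\kappa$-sequence} assigns to each limit ordinal $\beta<\kappa^+$ a club $C_\beta\subseteq\beta$ of order type at most $\kappa$, in such a way that $C_\alpha=C_\beta\cap\alpha$ for all $\alpha\in\acc(C_\beta)$. Jensen \cite{Jen72} showed that $\square_\kappa$ holds whenever $\kappa$ is uncountable and $\kappa^+$ is not Mahlo in $\LL$. The next lemma is a standard property of Todorcevic's function $\rho_1$ (see \cite{Tod07}). We include a proof.

\begin{lemma}\label{lem:inj}
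Let $\kappa$ be regular and uncountable, and let $\langle C_\beta\rangle$ be a $\square_\kappa$-sequence. There are injections $j_\beta:\beta\to\kappa$, for $\beta<\kappa^+$, such that $j_\alpha\sim_\kappa j_\beta$ for all $\alpha<\beta$, and $j_\alpha\subseteq j_\beta$ whenever $\alpha\in\acc(C_\beta)$.
\end{lemma}
\begin{proof}
Define $r_\beta:\beta\to\kappa$ by $r_0=\emptyset$, $r_{\beta+1}=r_\beta\cup\{(\beta,0)\}$ and, for limit $\beta$,
\[
r_\beta(\xi)=\max\{\otp(C_\beta\cap\xi),\,r_\gamma(\xi)\},\quad\text{where }\gamma=\min(C_\beta\setminus(\xi+1)).
\]
Clearly $r_\alpha\subseteq r_\beta$ for $\alpha\in\acc(C_\beta)$.

By induction on $\beta$, the set $\{\xi<\beta:r_\beta(\xi)\le\nu\}$ has size less than $\kappa$ for each $\nu<\kappa$. Indeed, for limit $\beta$ it is covered by the corresponding sets for those $\gamma\in C_\beta$ with $\otp(C_\beta\cap\gamma)\le\nu+1$.

Next, $r_\alpha\sim_\kappa r_\beta$ for $\alpha<\beta$, again by induction on $\beta$. Only limit $\beta$ needs an argument. If $\xi<\alpha$ and $r_\alpha(\xi)\ne r_\beta(\xi)$, then either $r_\alpha(\xi)\le\otp(C_\beta\cap\alpha)$, or $r_\alpha(\xi)\neq r_\gamma(\xi)$ for some $\gamma>\xi$ in $(C_\beta\cap\alpha)\cup\{\min(C_\beta\setminus\alpha)\}$. There are fewer than $\kappa$ such $\xi$.

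Identify $\kappa$ with $\kappa\times\kappa$ and put
\[
j_\beta(\xi)=\big(r_\beta(\xi),\ \otp\{\eta<\xi:r_\beta(\eta)=r_\beta(\xi)\}\big).
\]
These maps are injective, and $j_\alpha\subseteq j_\beta$ whenever $r_\alpha\subseteq r_\beta$. Given $\alpha<\beta$, let $\nu<\kappa$ bound the values of $r_\alpha$ and $r_\beta$ on the set where they differ. Then $j_\alpha(\xi)=j_\beta(\xi)$ whenever $r_\alpha(\xi)>\nu$, so $j_\alpha\sim_\kappa j_\beta$.
\end{proof}

\section{Square and coherent trees}\label{sec:square}

In this section $\kappa$ is any regular uncountable cardinal, and $\sim$ means $\sim_\omega$. We first put a coherent tree into a convenient form. The argument is of a familiar kind (cf.\ \cite{Kon03}).

\begin{lemma}\label{lem:tree}
If there is an $\omega$-coherent $\kappa$-Suslin tree, then there is a $\kappa$-cc $\omega$-uniform $(\kappa,\kappa)$-forest.
\end{lemma}
\begin{proof}
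Let $S$ be such a tree. After pruning, every node has extensions on all higher levels, and hence has two incomparable extensions. For $s\in S$, the set
\[
U_s=\{t\in S:\dom(t)\ge\dom(s)\text{ and }s*t\notin S\}
\]
is upward closed. Its minimal elements form an antichain, so their heights are below some $\beta(s)<\kappa$. Let $\langle\gamma_i:i<\kappa\rangle$ enumerate a club of limit ordinals $\gamma$ such that every $s\in S$ of height less than $\gamma$ has $\beta(s)<\gamma$ and has two incomparable extensions of height less than $\gamma$.

We claim that $s*t\in S$ whenever $s\in S_{\gamma_i}$ and $t\in S$ has height at least $\gamma_i$. Choose $\alpha<\gamma_i$ such that $s$ and $t$ agree on $[\alpha,\gamma_i)$, and let $s'=s\rest\alpha$. Since $s'*(t\rest\gamma_i)=s$, we have $t\rest\gamma_i\notin U_{s'}$. As $\beta(s')<\gamma_i$, also $t\notin U_{s'}$. So $s*t=s'*t\in S$.

The set $B_i=\{u\rest[\gamma_i,\gamma_{i+1}):u\in S_{\gamma_{i+1}}\}$ has at least two elements, so we can fix a surjection $\sigma_i:B_i\to2$. For $t\in S_{\gamma_k}$, define $\hat t:k\to2$ by $\hat t(i)=\sigma_i(t\rest[\gamma_i,\gamma_{i+1}))$. The set of all $\hat t$ is $\omega$-coherent. It is also closed under finite modifications: for $i<k$ and $u\in S_{\gamma_{i+1}}$, the claim gives $((t\rest\gamma_i)*u)*t\in S$. So every member of the $\omega$-uniform forest that it generates is contained in some $\hat t$. If $t\subseteq u$, then $\hat t\subseteq\hat u$. Hence this forest is $\kappa$-cc, because $S$ is.
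\end{proof}

The idea is now to pull this forest back along each $j_\beta$. The pull-backs need not fit together, but they will after each is translated by a suitable function. Translation does not affect the chain condition.

\begin{theorem}\label{thm:step}
If $\square_\kappa$ holds and there is a $\kappa$-cc $\omega$-uniform $(\kappa,\kappa)$-forest, then there is an $\omega$-uniform Suslin $(\kappa,\kappa^+)$-forest.
\end{theorem}
\begin{proof}
Let $T$ be the given forest, and let $\langle C_\beta\rangle$ and $\langle j_\beta\rangle$ be as in Lemma~\ref{lem:inj}. For an injection $e:\alpha\to\kappa$ and a function $h:\alpha\to2$, put
\[
T(e,h)=\{t\circ e+h:t\in T\},
\]
where $t\circ e+h$ has domain $e^{-1}[\dom(t)]$. This is an $\omega$-uniform $(\kappa,\alpha)$-forest isomorphic to $T\rest\ran(e)$, so it is $\kappa$-cc. Moreover, $T(e,h)\rest\beta=T(e\rest\beta,h\rest\beta)$ for $\beta<\alpha$.

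\begin{claim}\label{cl:shift}
Let $e,e':\alpha\to\kappa$ be injections and let $h:\alpha\to2$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item For $h':\alpha\to2$, we have $T(e,h)=T(e,h')$ if and only if $h\sim h'$.
\item If $e\sim_\kappa e'$, then $T(e,h)=T(e',h')$ for some $h':\alpha\to2$.
\end{enumerate}
\end{claim}
\begin{proof}
(1): If $h\sim h'$, use closure under finite modifications. Otherwise $h$ and $h'$ differ at every point of a countably infinite set $x$, and the two forests have disjoint levels at $x$.

(2): Let $D$ be the set where $e$ and $e'$ differ, and fix $t_0\in T$ whose domain contains $e[D]\cup e'[D]$. Let $h'=h+t_0\circ e+t_0\circ e'$ on $D$, and $h'=h$ elsewhere. Given $x\in[\alpha]^{<\kappa}$, extend $t_0$ to some $t\in T$ whose domain contains $e[x]\cup e'[x]$. Then $t\circ e+h$ and $t\circ e'+h'$ agree on $x$. So the two uniform forests have a common member on every level, and are therefore equal.
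\end{proof}

We choose $h_\beta:\beta\to2$ by recursion on $\beta<\kappa^+$. Writing $F^\beta=T(j_\beta,h_\beta)$, we require:
\begin{enumerate}[(a)]
\item $F^\beta\rest\alpha=F^\alpha$ for all $\alpha<\beta$,
\item $h_\alpha\subseteq h_\beta$ if $\beta$ is a limit and $\alpha\in\acc(C_\beta)$.
\end{enumerate}
Let $h_0=\emptyset$, and suppose that we have reached $\beta>0$. By Claim~\ref{cl:shift}(2), for each $\alpha<\beta$ there is $g_\alpha:\alpha\to2$ with $F^\alpha=T(j_\beta\rest\alpha,g_\alpha)$. If $\alpha\in\acc(C_\beta)$, then $j_\beta\rest\alpha=j_\alpha$, and we take $g_\alpha=h_\alpha$. By (a) below $\beta$ and Claim~\ref{cl:shift}(1), the $g_\alpha$ pairwise cohere. To secure (a) at $\beta$, it suffices that $h_\beta\sim g_\alpha$ for all $\alpha$ in a cofinal subset of $\beta$.

If $\beta=\alpha+1$, let $h_\beta$ be any extension of $g_\alpha$.

If $\beta$ is a limit and $\acc(C_\beta)$ is cofinal in $\beta$, let $h_\beta=\bigcup\{h_\alpha:\alpha\in\acc(C_\beta)\}$. This is a union of a chain, by (b) and the coherence of the square sequence.

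Otherwise $\cf(\beta)=\omega$. Let $\langle\alpha_n:n<\omega\rangle$ be increasing and cofinal in $\beta$, with $\alpha_0=\max(\acc(C_\beta)\cup\{0\})$. Put
\[
h_\beta=g_{\alpha_0}\cup\bigcup_{n<\omega}g_{\alpha_{n+1}}\rest[\alpha_n,\alpha_{n+1}).
\]
Then $h_\beta\sim g_{\alpha_n}$ for every $n$. Clause (b) holds because $h_{\alpha_0}\subseteq h_\beta$ and $\acc(C_\beta)\cap\alpha_0=\acc(C_{\alpha_0})$ when $\alpha_0>0$.

By (a), $F=\bigcup_{\beta<\kappa^+}F^\beta$ is an $\omega$-uniform $(\kappa,\kappa^+)$-forest. Every subset of $F$ of size $\kappa$ lies in some $F^\beta$, so $F$ is $\kappa$-cc. By Lemma~\ref{lem:uniform}(3), it is Suslin.
\end{proof}

If $F$ is a Suslin $(\kappa,\kappa^+)$-forest, then $\bigcup_{\alpha<\kappa}F_\alpha$ is a $\kappa$-Suslin tree, which is $\omega$-coherent if $F$ is. This gives one direction of Theorem~A. The other follows from Lemma~\ref{lem:tree} and Theorem~\ref{thm:step}.

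\begin{proof}[Proof of Corollary~B]
In $\LL$, $\square_\kappa$ holds, and if $\kappa$ is not weakly compact then there is an $\omega$-coherent $\kappa$-Suslin tree \cite[Corollary 1.10 and \S2]{BR17}. So (1) implies (3), by Lemma~\ref{lem:tree} and Theorem~\ref{thm:step}. Trivially (3) implies (2), and (2) implies (1) because it yields a $\kappa$-Suslin tree. The last assertion follows from Lemma~\ref{lem:uniform}(3), as the forest has size $\kappa^+$.
\end{proof}

\section{Machines and trellises}\label{sec:trellis}

In this section and the next, $\theta$ is an infinite regular cardinal, $\kappa=\theta^+$, and $\lambda>\kappa$ is a cardinal. Fix a sufficiently large regular cardinal $\chi$. A \emph{small model} is an $N\prec H(\chi)$ of size $\theta$ with $\theta\cup\{\theta,\lambda\}\subseteq N$. For such $N$, the set $\delta_N=N\cap\kappa$ is an ordinal below $\kappa$, and every element of $N$ of size at most $\theta$ is a subset of $N$. A statement holds for \emph{almost every $N$} if there is $z\in H(\chi)$ such that it holds for all small models containing $z$.

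\begin{definition}\label{def:trellis}
A \emph{$(\kappa,\lambda)$-trellis} is a sequence $\langle e_s:s\in\Sigma\rangle\in H(\chi)$ of injections $e_s:Y_s\to\kappa$, where $Y_s\subseteq\lambda$ and $\Sigma$ is a well-ordered set, such that:
\begin{enumerate}[label={(T\arabic*)}]
\item every $X\in[\lambda]^{\le\kappa}$ is contained in some $Y_s$,
\item for all $s\in\Sigma$ and $y\in[\lambda]^{\le\theta}$, there is a set $J$ of at most $\theta$ predecessors of $s$ such that, for every $t<s$, $Y_t\cap y\subseteq Y_u$ for some $u\in J$,
\item for almost every $N$ and every $s\in\Sigma\cap N$, there is $\bar s\in\Sigma$ such that:
\begin{enumerate}[(a)]
\item $e_{\bar s}^{-1}\rest\delta_N=e_s^{-1}\rest\delta_N$,
\item for every $t<\bar s$, there is $u\in\Sigma\cap N$ with $u<s$ and $Y_t\cap Y_s\cap N\subseteq Y_u$.
\end{enumerate}
\end{enumerate}
\end{definition}

We will define a forest on the sets $Y_s$ one after another. Clause (T2) ensures that there are never too many earlier requirements to meet. Clause (T3) says that the set $Y_s\cap N=e_s^{-1}[\delta_N]$ is treated at a stage $\bar s$ at which every earlier requirement on it comes from a member of $N$ that precedes $s$.

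\begin{theorem}\label{thm:trellis}
If $\square_\kappa$ holds and $0^\sharp$ does not exist, then there is a $(\kappa,\lambda)$-trellis.
\end{theorem}

No cardinal arithmetic is involved here. Besides $\square_\kappa$, the proof uses two classical tools. The first is Jensen's covering theorem \cite[Theorem 18.30]{Jec03}: if $0^\sharp$ does not exist, then every uncountable set of ordinals is contained in a constructible set of the same cardinality.

The second is a \emph{Silver machine} \cite[Ch.~IX, \S2]{Dev84}. This is a structure $M=(\mathrm{Ord},<,(h_i)_{i<\omega})$, definable in $\LL$, whose $h_i$ are finitary partial functions. For an ordinal $\nu$, let $M^\nu$ be the structure on $\nu$ in which $h_i(\vec\zeta)$ is defined when it is defined in $M$ and its arguments and value lie below $\nu$. Let $M^\nu[A]$ be the closure of $A\cap\nu$ in $M^\nu$. This set increases with $\nu$ and $A$, and $M^\nu[A]=\bigcup_{\rho<\nu}M^\rho[A]$ for limit $\nu$. The machine has the following properties, which we need only for constructible $A$.
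\begin{enumerate}[label={(M\arabic*)}]
\item (Condensation) The transitive collapse of $M^\nu[A]$ is an isomorphism onto some $M^{\bar\nu}$.
\item (Finiteness) For every $\nu$ there is a finite $H\subseteq\nu$ such that $M^{\nu+1}[A]\subseteq M^\nu[A\cup H]\cup\{\nu\}$ for all $A$.
\item (Skolem property) If $\tau\in A$ and an ordinal $\xi$ is definable in $\LL_\tau$ from members of $A$, then $\xi\in M^\nu[A]$ for all large $\nu$.
\end{enumerate}

We also need to code terms by ordinals. Order the finite sequences of ordinals by their maximum, then by length, and then lexicographically. This well-ordering $<^*$ is preserved by strictly increasing maps of ordinals. Let $\Gamma$ be its order isomorphism with the ordinals. For $\eta>0$, the set $G(\eta)=\Gamma[{}^{<\omega}\eta]$ is an ordinal. The function $G$ is normal and preserves infinite cardinalities. Call $\alpha$ \emph{closed} if $G(\alpha)=\alpha$. Closed ordinals are limit ordinals, they form a closed class containing all uncountable cardinals, and consecutive closed ordinals have the same cardinality.

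The injections of the trellis will be finite compositions of maps $c_{\alpha,\nu}$, each of which sends certain subsets of $\alpha$ below a smaller ordinal. Suppose that for each $\alpha$ with $\kappa<\alpha\le\lambda$ we are given a set of ordinals $I_\alpha$ and injections $c_{\alpha,\nu}:\alpha\to\alpha$ for $\nu\in I_\alpha$. For any ordinal $\nu$, let
\begin{multline*}
\B_{\alpha,\nu}=\{Z\subseteq\alpha:Z\text{ is bounded in }\alpha,\\
\text{or }c_{\alpha,\rho}[Z]\text{ is bounded in }\alpha\text{ for some }\rho\in I_\alpha\cap\nu\}.
\end{multline*}

\begin{lemma}\label{lem:charts}
If $\square_\kappa$ holds and $0^\sharp$ does not exist, then the sets $I_\alpha$ and the maps $c_{\alpha,\nu}$ can be chosen so that:
\begin{enumerate}[label={\upshape(C\arabic*)}]
\item every $X\in[\alpha]^{\le\kappa}$ belongs to $\B_{\alpha,\nu}$ for some $\nu$,
\item for $\nu\in I_\alpha$ and $y\in[\alpha]^{\le\theta}$, the family $\B_{\alpha,\nu}\cap\mathcal P(y)$ has a $\subseteq$-cofinal subfamily of size at most $\theta$,
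\item for almost every $N$ and all $\alpha,\nu\in N$ with $\nu\in I_\alpha$, letting $\bar\alpha=\sup\{\xi+1:\xi\in N\cap\alpha\}$, there is $\bar\nu\in I_{\bar\alpha}$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $c_{\bar\alpha,\bar\nu}^{-1}\rest N=c_{\alpha,\nu}^{-1}\rest N$,
\item every member of $\B_{\bar\alpha,\bar\nu}$ is contained in a member of $\B_{\alpha,\nu}\cap N$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
In verifying (C3), we assume that $N$ contains $M^{\lambda^+}$ and all the sequences chosen below. Note that $\kappa<\bar\alpha\le\alpha$, and that $\bar\alpha>\kappa^+$ if $\alpha>\kappa^+$.

For $\alpha=\kappa^+$, let $I_\alpha=\emptyset$. Then (C1) holds by regularity.

For $\kappa<\alpha<\kappa^+$, let $I_\alpha=\{0\}$ and $c_{\alpha,0}=j_\alpha$, with $j_\alpha$ from Lemma~\ref{lem:inj}. For each closed $\beta$ with $\kappa^+\le\beta<\lambda$, fix an injection $g_\beta$ from the next closed ordinal into $\beta$. If $\alpha>\kappa^+$ is not closed and $\beta$ is the largest closed ordinal below it, let $I_\alpha=\{0\}$ and $c_{\alpha,0}=g_\beta\rest\alpha$.

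In both of these cases $c_{\alpha,0}$ has bounded range, which gives (C1). The family $\B_{\alpha,0}$ consists of the bounded sets, so the sets $y\cap\gamma$ for $\gamma<\alpha$ witness (C2). For (C3), take $\bar\nu=0$. Clause (b) is immediate. We have $c_{\bar\alpha,0}=c_{\alpha,0}\rest\bar\alpha$: in the first case because $\bar\alpha=\alpha$ or $\bar\alpha\in\acc(C_\alpha)$, and in the second because $\beta\in N$ and so $\beta<\bar\alpha$. Clause (a) follows, since $c_{\alpha,0}^{-1}[N]\subseteq N\cap\alpha\subseteq\bar\alpha$.

From now on $\alpha>\kappa^+$ is closed. Let $I_\alpha$ be the set of limit ordinals $\nu\ge\alpha$ such that $M^\nu[\alpha\cup p]=\nu$ for some finite sequence $p$ from $\nu$. Here and below we identify a sequence with its range when forming hulls. Note that $I_\alpha\subseteq\lambda^+$. For $\nu\in I_\alpha$, let $p_{\alpha,\nu}$ be the $<^*$-least such $p$.

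Enumerate the terms of the language of $M$ as $\langle\tau_n:n<\omega\rangle$. If $\zeta=\Gamma(n,\zeta_1,\dots,\zeta_k)$ with $n<\omega$, let $\val^\nu_p(\zeta)$ be the value of $\tau_n$ in $M^\nu$ at the arguments $p^\frown(\zeta_1,\dots,\zeta_k)$, provided that this is defined. For $\nu\in I_\alpha$, $p=p_{\alpha,\nu}$ and $\xi<\alpha$, put
\[
c_{\alpha,\nu}(\xi)=\min\{\zeta<\alpha:\val^\nu_p(\zeta)=\xi\}.
\]
Since $\alpha$ is closed and variables are terms, this defines an injection of $\alpha$ into $\alpha$. For infinite $\eta<\alpha$ we have $M^\nu[\eta\cup p]=\val^\nu_p[G(\eta)]$. Hence, for $Z\subseteq\alpha$,
\begin{equation}\label{eq:bounded}
c_{\alpha,\nu}[Z]\text{ is bounded in }\alpha\iff Z\subseteq M^\nu[\eta\cup p_{\alpha,\nu}]\text{ for some }\eta<\alpha.
\end{equation}

\begin{claim}\label{cl:hull}
If $Z\subseteq\alpha\cap M^\rho[\eta\cup q]$, where $\eta<\alpha$ and $q$ is finite, then $Z\in\B_{\alpha,\rho+1}$.
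\end{claim}
\begin{proof}
Let $\nu\le\rho$ be least such that $Z\subseteq M^\nu[\eta\cup q]$ for some $\eta<\alpha$ and some finite $q\subseteq\nu$, and fix such $\eta$ and $q$. If $\nu<\alpha$, then $Z$ is bounded. So suppose that $\nu\ge\alpha$. If $\nu=\nu'+1$, then $\nu'\ge\alpha$, so $\nu'\notin Z$, and (M2) contradicts the minimality of $\nu$. Thus $\nu$ is a limit ordinal.

By (M1), the collapse $\sigma$ of $M^\nu[\alpha\cup q]$ is an isomorphism onto some $M^{\nu'}$ with $\nu'\le\nu$. It is the identity on $\alpha$, so $Z\subseteq M^{\nu'}[\eta\cup\sigma[q]]$. By minimality, $\nu'=\nu$. Therefore $\nu=M^\nu[\alpha\cup\sigma[q]]$, and $\nu\in I_\alpha$. Increasing $\eta$, we may assume that $q\subseteq M^\nu[\eta\cup p_{\alpha,\nu}]$. Then $c_{\alpha,\nu}[Z]$ is bounded, by \eqref{eq:bounded}.
\end{proof}

\begin{claim}\label{cl:ideal}
Let $\nu\in I_\alpha$ and $p=p_{\alpha,\nu}$. A set $Z\subseteq\alpha$ belongs to $\B_{\alpha,\nu}$ if and only if $Z\subseteq M^\rho[\eta\cup p]$ for some $\rho<\nu$ and $\eta<\alpha$.
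\end{claim}
\begin{proof}
The backward implication is Claim~\ref{cl:hull}. Suppose that $Z\in\B_{\alpha,\nu}$. Then $Z\subseteq M^\rho[\eta\cup q]$ for some $\rho<\nu$, some $\eta<\alpha$ and some finite $q\subseteq\rho$. This is trivial if $Z$ is bounded, and follows from \eqref{eq:bounded} otherwise. Since $\nu=M^\nu[\alpha\cup p]$ and both $\nu$ and $\alpha$ are limits, we can increase $\rho$ and $\eta$ so that $q\subseteq M^\rho[\eta\cup p]$.
\end{proof}

To prove (C1), let $X\in[\alpha]^{\le\kappa}$. By covering, $X$ is contained in a constructible $Z\subseteq\alpha$ of size $\kappa$. Then $\eta=\otp(Z)<\kappa^+<\alpha$. Let $\gamma$ be the position of $Z$ in the canonical well-ordering of $\LL$, and let $\tau$ be a sufficiently large cardinal. Each element of $Z$ is definable in $\LL_\tau$ from $\gamma$ and an ordinal below $\eta$. By (M3), $Z\subseteq M^\rho[\eta\cup\{\gamma,\tau\}]$ for some $\rho$, and Claim~\ref{cl:hull} applies.

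To prove (C2), we may assume that $y$ is unbounded in $\alpha$, as otherwise $y\in\B_{\alpha,\nu}$. Then $\cf(\alpha)\le\theta$. For fixed $\eta$, the sets $y\cap M^\rho[\eta\cup p_{\alpha,\nu}]$ increase with $\rho<\nu$, so there are at most $\theta$ of them. Let $\eta$ range over a cofinal subset of $\alpha$ of size at most $\theta$, and use Claim~\ref{cl:ideal}.

It remains to prove (C3). Let $\alpha,\nu\in N$ with $\nu\in I_\alpha$, and write $p=p_{\alpha,\nu}$ and $c=c_{\alpha,\nu}$. The ordinal $\bar\alpha=\sup(N\cap\alpha)$ is closed, since $N$ is closed under $G$. Put
\[
\nu^*=\sup(N\cap\nu),\qquad W=M^{\nu^*}[\bar\alpha\cup p].
\]
By elementarity, each $\xi\in N\cap\nu$ lies in $M^\rho[\eta\cup p]$ for some $\rho\in N\cap\nu$ and $\eta\in N\cap\alpha$. So $N\cap\nu\subseteq W$, and $W$ has no largest element. Let $\sigma:W\to\bar\nu$ be the collapse, and let $\bar p$ be the image of $p$. By (M1), $\sigma$ is an isomorphism onto $M^{\bar\nu}$. It is the identity on $\bar\alpha$. Thus $\bar\nu=M^{\bar\nu}[\bar\alpha\cup\bar p]$ and $\bar\nu\in I_{\bar\alpha}$.

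\begin{claim}
$p_{\bar\alpha,\bar\nu}=\bar p$.
\end{claim}
\begin{proof}
Otherwise $\bar p\subseteq M^{\bar\nu}[\bar\alpha\cup\bar q]$ for some $\bar q<^*\bar p$. Let $q$ be the preimage of $\bar q$ under $\sigma$. Then $q<^*p$ and $p\subseteq M^{\nu^*}[\bar\alpha\cup q]\subseteq M^\nu[\alpha\cup q]$. Hence $M^\nu[\alpha\cup q]=\nu$, contrary to the minimality of $p$.
\end{proof}

Write $\bar c=c_{\bar\alpha,\bar\nu}$. By the claim and the isomorphism $\sigma$, for $\xi<\bar\alpha$ we have
\[
\bar c(\xi)=\min\{\zeta<\bar\alpha:\val^{\nu^*}_p(\zeta)=\xi\}.
\]
A term that has a value in $M^{\nu^*}$ has the same value in $M^\nu$, so $c(\xi)\le\bar c(\xi)$. If $\xi\in N\cap\alpha$, then $c(\xi)\in N$, and the values of all subterms of the term coded by $c(\xi)$ lie in $N\cap\nu\subseteq\nu^*$. So $c$ and $\bar c$ agree on $N\cap\alpha$. Now suppose that $\zeta\in N$ and that either $c(\xi)=\zeta$ or $\bar c(\xi)=\zeta$. Then $\xi=\val^\nu_p(\zeta)\in N$, so both equalities hold. This proves (a).

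For (b), let $Z\in\B_{\bar\alpha,\bar\nu}$. By Claim~\ref{cl:ideal}, $Z\subseteq\bar\alpha\cap M^{\bar\rho}[\bar\eta\cup\bar p]$ for some $\bar\rho<\bar\nu$ and $\bar\eta<\bar\alpha$. Choose $\rho\in N\cap\nu$ above $\sigma^{-1}(\bar\rho)$, and $\eta\in N\cap\alpha$ above $\bar\eta$. Applying $\sigma^{-1}$, which fixes $Z$ pointwise, we get $Z\subseteq\alpha\cap M^\rho[\eta\cup p]$. This last set belongs to $N$, and it belongs to $\B_{\alpha,\nu}$ by Claim~\ref{cl:ideal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trellis}]
Fix $I_\alpha$ and $c_{\alpha,\nu}$ as in Lemma~\ref{lem:charts}. We define sets $\Sigma_\alpha$ by recursion for $\kappa\le\alpha\le\lambda$, writing $\Sigma_{<\alpha}$ and $\Sigma_{\le\alpha}$ for the obvious unions. Let $\Sigma_\kappa=\{0\}$, and let $e_0$ be the identity on $\kappa$. For $\alpha>\kappa$, let
\[
\Sigma_\alpha=\{\alpha\}\times I_\alpha\times\Sigma_{<\alpha},\qquad e_{(\alpha,\nu,t)}=e_t\circ c_{\alpha,\nu}.
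\]
Thus $Y_{(\alpha,\nu,t)}=c_{\alpha,\nu}^{-1}[Y_t]$, and $Y_s\subseteq\alpha$ for all $s\in\Sigma_\alpha$. Order $\Sigma_\alpha$ lexicographically and place it after $\Sigma_{<\alpha}$. By induction, this well-orders $\Sigma=\Sigma_{\le\lambda}$. Let
\[
\Sigma_{\alpha,\nu}=\Sigma_{<\alpha}\cup\{(\alpha,\rho,t)\in\Sigma_\alpha:\rho<\nu\}.
\]
The predecessors of $(\alpha,\nu,t)$ are the members of $\Sigma_{\alpha,\nu}$ and the triples $(\alpha,\nu,t')$ with $t'<t$. We use two facts:
\begin{enumerate}[(i)]
\item if $u\in\Sigma_{\alpha,\nu}$, then $Y_u\in\B_{\alpha,\nu}$,
\item every $X\in\B_{\alpha,\nu}$ of size at most $\kappa$ is contained in $Y_u$ for some $u\in\Sigma_{\alpha,\nu}$.
\end{enumerate}
Fact (i) is clear. We prove (ii) by induction on $\alpha$, together with the statement that every $X\in[\alpha]^{\le\kappa}$ is contained in $Y_u$ for some $u\in\Sigma_{\le\alpha}$. The latter is trivial for $\alpha=\kappa$, and for $\alpha>\kappa$ it follows from (ii) and (C1). To get (ii), apply the induction hypothesis to $X$ or to $c_{\alpha,\rho}[X]$, whichever is bounded in $\alpha$. In particular, (T1) holds.

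We prove (T2) by induction on $s$. It is trivial for $s=0$, so let $s=(\alpha,\nu,t)$. We may assume that $y\subseteq\alpha$. By (ii), cover each member of the cofinal family in (C2) by some $Y_u$ with $u\in\Sigma_{\alpha,\nu}$. By (i), these at most $\theta$ indices take care of all predecessors in $\Sigma_{\alpha,\nu}$. For the other predecessors, apply the induction hypothesis to $t$ and $c_{\alpha,\nu}[y]$ to get a set $J'$, and use the indices $(\alpha,\nu,u)$ with $u\in J'$.

For (T3), let $N$ be as in (C3) and contain the sequences just defined. We find $\bar s$ by induction on $s\in\Sigma\cap N$, ensuring that $\bar s\in\Sigma_{\le\alpha}$ when $s\in\Sigma_\alpha$. Let $\bar0=0$. Given $s=(\alpha,\nu,t)\in N$, take $\bar\alpha$ and $\bar\nu$ from (C3), and write $c=c_{\alpha,\nu}$ and $\bar c=c_{\bar\alpha,\bar\nu}$. We have $t\in\Sigma_\beta\cap N$ for some $\beta\in N\cap\alpha$, so $\bar t\in\Sigma_{\le\beta}\subseteq\Sigma_{<\bar\alpha}$. Put
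\[
\bar s=(\bar\alpha,\bar\nu,\bar t).
\]
The maps $e_{\bar t}^{-1}\rest\delta_N$ and $e_t^{-1}\rest\delta_N$ are equal and take their values in $N$. So (T3)(a) follows from (C3)(a).

For (T3)(b), let $v<\bar s$. Suppose first that $v\in\Sigma_{\bar\alpha,\bar\nu}$. By (i) and (C3)(b), $Y_v$ is contained in some $Z\in\B_{\alpha,\nu}\cap N$. The set $Z\cap Y_s$ belongs to $\B_{\alpha,\nu}\cap N$ and has size at most $\kappa$. By (ii) and elementarity, it is contained in $Y_u$ for some $u\in\Sigma_{\alpha,\nu}\cap N$, as required.

Otherwise $v=(\bar\alpha,\bar\nu,t')$ with $t'<\bar t$. By induction, there is $u\in\Sigma\cap N$ with $u<t$ and $Y_{t'}\cap Y_t\cap N\subseteq Y_u$. If $\xi\in Y_v\cap Y_s\cap N$, then $c(\xi)\in N$, so $\bar c(\xi)=c(\xi)$ by (C3)(a). This ordinal lies in $Y_{t'}\cap Y_t\cap N$, and hence in $Y_u$. Thus $Y_v\cap Y_s\cap N\subseteq Y_{(\alpha,\nu,u)}$, and $(\alpha,\nu,u)$ is a predecessor of $s$ that lies in $N$.
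\end{proof}

\section{Main result}\label{sec:main}

We keep the conventions of Section~\ref{sec:trellis}, and $\sim$ now means $\sim_\theta$.

\begin{theorem}\label{thm:main}
Suppose that $\theta^{<\theta}=\theta$, that $\diamondsuit(E^\kappa_\theta)$ holds, and that $\kappa<\lambda\le2^\kappa$. If there is a $(\kappa,\lambda)$-trellis, then there is a $\theta$-uniform Suslin $(\kappa,\lambda)$-forest.
\end{theorem}

If $\kappa^+$ is not Mahlo in $\LL$, then $\square_\kappa$ holds and $0^\sharp$ does not exist. So Theorem~C follows from Theorems~\ref{thm:trellis} and~\ref{thm:main}. Corollary~D then follows from Lemma~\ref{lem:uniform}(3) and Solovay's bound.

The inequality $\lambda\le2^\kappa$ is used only in the next lemma. It allows us to name the points of $\lambda$ by subsets of $\kappa$, so that a guess made at $\delta<\kappa$ determines a function on all of $\lambda$.

\begin{lemma}\label{lem:diamond}
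Suppose that $\theta^{<\theta}=\theta$, that $\diamondsuit(E^\kappa_\theta)$ holds, and that $\lambda\le2^\kappa$. There are functions $\psi_\delta:\lambda\to2$, for $\delta<\kappa$, with the following property. For every $\theta$-uniform $(\kappa,\lambda)$-forest $F$, every maximal antichain $A\subseteq F$ and every $z\in H(\chi)$, there is a small model $N$ containing $F$, $A$ and $z$ such that, for $\delta=\delta_N$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\psi_\delta\sim f$ for all $f\in F\cap N$,
\item every $g:\lambda\to2$ with $g\sim\psi_\delta$ extends a member of $A\cap N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix distinct sets $b_\xi\subseteq\kappa$ for $\xi<\lambda$. By $\diamondsuit(E^\kappa_\theta)$, fix $B^\delta\subseteq\delta^2$ and $U^\delta,V^\delta\subseteq\delta^2\times2$, for $\delta\in E^\kappa_\theta$, such that the restrictions to $\delta$ of any $B\subseteq\kappa^2$ and $U,V\subseteq\kappa^2\times2$ equal $B^\delta,U^\delta,V^\delta$ for stationarily many $\delta\in E^\kappa_\theta$. Let $B^\delta_\mu=\{\gamma:(\mu,\gamma)\in B^\delta\}$ and
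\[
P_\delta=\big\{\{(B^\delta_\mu,i):(\nu,\mu,i)\in U^\delta\}:\nu<\delta\big\}.
\]
Define $Q_\delta$ in the same way from $V^\delta$. Call $\phi:\mathcal P(\delta)\to2$ \emph{$\delta$-generic} if $P_\delta$ and $Q_\delta$ consist of functions, $\phi$ coheres with all members of $P_\delta$, and every ${<}\theta$-modification of $\phi$ extends a member of $Q_\delta$. Let $\phi_\delta$ be $\delta$-generic if $\delta\in E^\kappa_\theta$ and such a function exists, and constantly $0$ otherwise. Put
\[
\psi_\delta(\xi)=\phi_\delta(b_\xi\cap\delta).
\]

Given $F$, $A$ and $z$, choose a continuous increasing chain $\langle N_\delta:\delta<\kappa\rangle$ of small models containing $F$, $A$, $z$ and $\langle b_\xi:\xi<\lambda\rangle$, with $\{\delta\}\cup{}^{<\theta}N_\delta\subseteq N_{\delta+1}$. List the members of $\lambda$, of $F$ and of $A$ that lie in the union of the chain as $\langle\xi_\mu\rangle$, $\langle f_\nu\rangle$ and $\langle a_\nu\rangle$, each in length $\kappa$ and with repetitions allowed. For club many $\delta$, we have $N_\delta\cap\kappa=\delta$, and the first $\delta$ terms of the three lists enumerate $\lambda\cap N_\delta$, $F\cap N_\delta$ and $A\cap N_\delta$. Pick such a $\delta\in E^\kappa_\theta$ at which the sets
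\begin{gather*}
B=\{(\mu,\gamma):\gamma\in b_{\xi_\mu}\},\\
U=\{(\nu,\mu,i):f_\nu(\xi_\mu)=i\},\qquad V=\{(\nu,\mu,i):a_\nu(\xi_\mu)=i\}
\end{gather*}
are guessed, and let $N=N_\delta$. Since $\cf(\delta)=\theta$, the model $N$ is closed under sequences of length less than $\theta$. By elementarity, the map $\pi(\xi)=b_\xi\cap\delta$ is injective on $N\cap\lambda$. Regarding $\pi$ as a map on $N\cap\lambda$, we have
\[
P_\delta=\{f\circ\pi^{-1}:f\in F\cap N\},\qquad Q_\delta=\{a\circ\pi^{-1}:a\in A\cap N\}.
\]
So (1) and (2) hold if $\phi_\delta$ is $\delta$-generic. It therefore suffices to show that some $\delta$-generic function exists. For this we build $h:N\cap\lambda\to2$ which coheres with all members of $F\cap N$, and all of whose ${<}\theta$-modifications extend a member of $A\cap N$. Any extension of $h\circ\pi^{-1}$ to $\mathcal P(\delta)$ is then $\delta$-generic.

Let $\langle x_i:i<\theta\rangle$ list $[\lambda]^{\le\theta}\cap N$. Let $\langle d_i:i<\theta\rangle$ list the partial functions from $N\cap\lambda$ to $2$ of size less than $\theta$, all of which belong to $N$. We construct an increasing sequence $\langle h_i:i<\theta\rangle$ in $F\cap N$, starting with $h_0=\emptyset$. At limits we take unions, using Lemma~\ref{lem:uniform}(1) and the closure of $N$. Given $h_i$, extend it to some $h'\in F\cap N$ whose domain contains $x_i\cup\dom(d_i)$. By elementarity, $d_i*h'$ has an extension $h''\in F\cap N$ that also extends a member of $A\cap N$. Let $h_{i+1}=h'*h''$. Then $h_{i+1}\in F\cap N$ extends $h_i$, and $d_i*h_{i+1}=h''$. The union $h=\bigcup_{i<\theta}h_i$ is as required.
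\end{proof}

\begingroup
\setcounter{claim}{0}
\renewcommand{\theclaim}{\ref*{thm:main}.\arabic{claim}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a trellis $\langle e_s:s\in\Sigma\rangle$ and functions $\psi_\delta$ as in Lemma~\ref{lem:diamond}. For $s\in\Sigma$ and $\delta<\kappa$, let $y_{s,\delta}=e_s^{-1}[\delta]$. These sets have size at most $\theta$, and by (T1) they are cofinal in $[\lambda]^{\le\theta}$. We define pairwise coherent functions $f_{s,\delta}:y_{s,\delta}\to2$ by recursion along the lexicographic order of $\Sigma\times\kappa$, according to the following rule.
\begin{enumerate}
\item[$(\dagger)$] If $\psi_\delta\rest y_{s,\delta}$ coheres with all the earlier functions, let $f_{s,\delta}=\psi_\delta\rest y_{s,\delta}$. Otherwise let $f_{s,\delta}$ be any function on $y_{s,\delta}$ that coheres with all of them.
\end{enumerate}

\begin{claim}
The recursion can be carried out.
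\end{claim}
\begin{proof}
At stage $(s,\delta)$, let $y=y_{s,\delta}$ and take $J$ from (T2). For $u\in J$, choose $\gamma_u<\kappa$ with $Y_u\cap y\subseteq y_{u,\gamma_u}$. List the functions $f_{u,\gamma_u}$, for $u\in J$, and $f_{s,\gamma}$, for $\gamma<\delta$, as $\langle g_i:i<\theta'\rangle$ with $\theta'\le\theta$. For $\xi\in y$, let $f(\xi)=g_i(\xi)$ for the least $i$ with $\xi\in\dom(g_i)$, and let $f(\xi)=0$ if there is no such $i$. Since the $g_i$ pairwise cohere and $\theta$ is regular, $f\sim g_i$ for every $i$. If $g$ is any earlier function, then $\dom(g)\cap y\subseteq\dom(g_i)$ for some $i$. As $g\sim g_i$, we get $f\sim g$.
\end{proof}

Let $F$ be the $\theta$-uniform $(\kappa,\lambda)$-forest generated by the functions $f_{s,\delta}$. By Lemma~\ref{lem:uniform}(3), it suffices to prove that $F$ is $\kappa$-cc.

Suppose that $F$ has an antichain of size $\kappa$. By (T1), it is contained in $F\rest Y_r$ for some $r\in\Sigma$. Extend it to a maximal antichain $A$ of $F\rest Y_r$. By Lemma~\ref{lem:uniform}(2), $A$ is maximal in $F$. Let $N$ be given by Lemma~\ref{lem:diamond} for $F$, $A$, and a parameter coding $r$, the trellis and the parameter of (T3). Put $\delta=\delta_N$.

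The rule $(\dagger)$ does not mention $N$. The next claim shows that the construction nevertheless follows the guess $\psi_\delta$ on every $Y_s$ that $N$ can see.

\begin{claim}\label{cl:follow}
For every $s\in\Sigma\cap N$, we have $\psi_\delta\rest(Y_s\cap N)\in F$.
\end{claim}
\begin{proof}
We argue by induction on $s$. Let $y=Y_s\cap N$, and take $\bar s$ from (T3). By elementarity and (T3)(a), $y=y_{s,\delta}=y_{\bar s,\delta}$. In view of $(\dagger)$, it suffices to show that $\psi_\delta\rest y$ coheres with $f_{t,\gamma}$ whenever $(t,\gamma)$ precedes $(\bar s,\delta)$.

Suppose first that $t=\bar s$ and $\gamma<\delta$. By (T3)(a), the domain of $f_{t,\gamma}$ is $y_{s,\gamma}$, which belongs to $N$. Pick $f\in F\cap N$ with this domain. Then $\psi_\delta\sim f$ by Lemma~\ref{lem:diamond}(1), and $f\sim f_{t,\gamma}$ because both lie in $F$. So $\psi_\delta\sim f_{t,\gamma}$.

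Suppose next that $t<\bar s$. By (T3)(b), there is $u\in\Sigma\cap N$ with $u<s$ and $\dom(f_{t,\gamma})\cap y\subseteq Y_u\cap N$. By the induction hypothesis, $\psi_\delta\rest(Y_u\cap N)$ lies in $F$, so it coheres with $f_{t,\gamma}$. Hence so does $\psi_\delta\rest y$.
\end{proof}

Now let $y=Y_r\cap N$, and take any $a\in A$. By Claim~\ref{cl:follow}, $a\sim\psi_\delta\rest y$. So $g=(a\rest y)*\psi_\delta$ coheres with $\psi_\delta$. By Lemma~\ref{lem:diamond}(2), $g$ extends some $a'\in A\cap N$. Since $\dom(a')\subseteq y$, the functions $a$ and $a'$ agree on their common domain. They are therefore compatible, so $a=a'$. This shows that $A\subseteq N$, which is impossible because $|A|\ge\kappa>|N|$.
\end{proof}
\endgroup

\section{A coherent tree without a forest}\label{sec:mahlo}

We need two results about $\omega_1$-trees. By \cite{BMR70}, if a tree has no uncountable chain, then the poset of its finite partial specializing functions is ccc. By \cite{Miy93} (see also \cite{AS93}), if every iterand of a countable support iteration is forced to be proper and to preserve a given Suslin tree, then the iteration is proper and preserves that tree.

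\begin{proof}[Proof of Theorem~E]
If (2) holds, then $\square_{\omega_1}$ fails by Theorem~A, so $\omega_2$ is Mahlo in $\LL$.

Conversely, assume that $\mathsf{V=L}$ and that $\mu$ is Mahlo. Fix an $\omega$-coherent Suslin tree $S$ in which every node has incomparable extensions. In any model where $S$ is Suslin, consider the disjoint sum of all trees with underlying set $\omega_1$ that are forced by $S$ to have no uncountable chain. Let $\mathbb R$ be the poset of finite partial specializing functions for this sum. Then $S$ forces that $\mathbb R$ is ccc, so $S\times\mathbb R$ is ccc. Hence $\mathbb R$ is ccc and preserves $S$. Countably closed forcing preserves Suslin trees, so $\mathbb Q=\mathrm{Col}(\omega_1,\omega_2)*\dot{\mathbb R}$ is proper and preserves $S$.

Let $\langle\mathbb P_\alpha:\alpha\le\mu\rangle$ be the countable support iteration of $\mathbb Q$, and let $G\subseteq\mathbb P_\mu$ be generic. Then $S$ is Suslin in $V[G]$. For every inaccessible $\alpha\le\mu$, the poset $\mathbb P_\alpha\subseteq V_\alpha$ is $\alpha$-cc and forces $\alpha=\omega_2$.

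Suppose that $F$ is a Suslin $(\omega_1,\omega_2)$-forest in $V[G]$. Take a name $\dot F\subseteq V_\mu$ for it, and an inaccessible $\alpha<\mu$ with
\[
(V_\alpha,\in,\mathbb P_\alpha,\dot F\cap V_\alpha)\prec(V_\mu,\in,\mathbb P_\mu,\dot F).
\]
Let $W=V[G_\alpha]$ and $F'=F\cap W$. Then $F'\in W$, and
\[
(H(\omega_2)^W,\in,F')\prec(H(\omega_2)^{V[G]},\in,F).
\]
So $F'$ is a Suslin $(\omega_1,\alpha)$-forest in $W$.

Let $K$ be the generic for the collapse at stage $\alpha$. In $W[K]$, fix a strictly increasing cofinal sequence $\langle x_i:i<\omega_1\rangle$ in $[\alpha]^{\le\omega}$, and consider the $\omega_1$-tree $T=\bigcup_{i<\omega_1}F'_{x_i}$. We claim that $S$ forces over $W[K]$ that $T$ has no uncountable chain.

Otherwise, for some branch $b$ that is $S$-generic over $W[K]$, the model $W[K][b]=W[b][K]$ contains a function $h:\alpha\to2$ all of whose countable restrictions lie in $F'$. Since $S$ adds no countable sequences, the collapse is still countably closed in $W[b]$.

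Suppose that $h\notin W[b]$. In $W[b]$, build a binary tree of collapse conditions of height $\omega$, below a condition forcing these properties of $h$, in which the two immediate successors of each node decide some value of $h$ differently. Let $x$ be the countable set of coordinates used. Lower bounds of the branches of this tree give continuum many members of $F'_x$. This is impossible, as $F'_x$ is countable.

So $h\in W[b]$. Take an $S$-name for $h$ in $W$, and a node forcing that all its countable restrictions lie in $F'$. Since $|S|<\alpha=\omega_2^W$, a single extension of that node decides uncountably many values of $h$. This contradicts Definition~\ref{def:suslin}(2) for $F'$ in $W$, and proves the claim.

It follows that $T$ is specialized at stage $\alpha$, and so has an uncountable antichain in $V[G]$. Incomparable nodes of $T$ disagree somewhere on their common domain, so they are incompatible in $F$. Thus $F$ is not ccc, a contradiction.
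\end{proof}

\section{Questions}\label{sec:questions}

The assumption on $\LL$ in Theorem~C is used only to produce a trellis. We have not shown that it is necessary.

\begin{question}
Is it consistent, relative to large cardinals, that $\diamondsuit$ holds and every Suslin algebra has cardinality less than $2^{\aleph_1}$?
\end{question}

By Corollary~D, this would require at least a Mahlo cardinal. Next, Theorem~A applies to every regular uncountable $\kappa$ but gives width only $\kappa^+$, while Theorem~C gives width $2^\kappa$ but only at successors of regular cardinals. A common generalization would answer the following.

\begin{question}
Suppose that $\kappa$ is regular and uncountable, that $\kappa^+$ is not Mahlo in $\LL$, and that there is an $\omega$-coherent $\kappa$-Suslin tree. Must there be a Suslin $(\kappa,2^\kappa)$-forest?
\end{question}

\end{document}
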